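\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Mod}{\mathrm{Mod}_{\M}}
\newcommand{\Top}{\mathrm{Top}_{\M}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\pt}{\operatorname{pt}}
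\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\md}[2]{\langle #1\mid #2\rangle}

\title{Multimodal Homotopy Type Theory is the Internal Language\\ of Diagrams of $\infty$-Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Modal operators let a type theory speak about constructions, such as
  taking global elements, that are not stable under substitution. We
  determine what such a theory describes when its universes are
  univalent. For every 2-category $\M$ of modes, we show that inverting
  the weak equivalences between models of multimodal homotopy type
  theory gives the $\infty$-category of homotopy-coherent $\M$-indexed
  diagrams of elementary $\infty$-toposes and left exact functors. The
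  main step realizes a morphism of diagrams by a strict morphism of
  models. It follows that the syntax presents the free diagram, that the
  theory is sound and complete in the presence of arbitrary axioms, and
  that it satisfies homotopy canonicity. The modalities of crisp and of
  spatial type theory are special cases.
\end{abstract}

\section{Introduction}

Homotopy Type Theory (HoTT) is meant to be the internal language of
$\infty$-toposes. One part of this claim is that the theory can be
interpreted in them, which Shulman proved for Grothendieck
$\infty$-toposes~\cite{Shu19}. The full claim, in the form given to it
by Kapulkin and Lumsdaine~\cite{KL}, is that the homotopy theory of
models of the type theory is \emph{equivalent} to that of the
corresponding $\infty$-categories. Only the full claim says that the
rules leave nothing out, and lets one prove facts about the syntax by
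higher-categorical means. It was proved for finite limits by Kapulkin
and Szumi{\l}o~\cite{KS} and by Nguyen and Uemura~\cite{NU}. Recent
preprints treat dependent products~\cite{Che} and univalent
universes~\cite{Mar,IL}.

Many arguments, however, cannot be expressed in HoTT, since all its
constructions commute with substitution. Licata, Orton, Pitts and
Spitters~\cite{LOPS} show that neither the classifier of cubical
fibrations nor the right adjoint to the path functor can be described
in an ordinary internal language. They describe both in \emph{crisp
type theory}, a fragment of Shulman's spatial type theory~\cite{Shu18}.
Related modalities are now used in synthetic geometry~\cite{MR} and
synthetic category theory~\cite{GWB}. Multimodal type theory (MTT), due
to Gratzer, Kavvos, Nuyts and Birkedal~\cite{GKNB}, is a common
framework for such systems. It is parameterized by a 2-category $\M$,
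and its intended subject is an $\M$-indexed diagram of toposes.

Much less has been published about that intention than about the
unimodal case. General semantics are conjectured in
\cite[Remark~4.1]{LOPS} and \cite[Remark~7.5]{Shu18}. Presheaf models
are given in~\cite{GKNB}. Shulman's co-dextrification~\cite{Shu23}
interprets MTT in diagrams of ordinary categories with $\M$-sized
limits, and Uemura~\cite{Uem} encodes certain diagrams of
$\infty$-toposes by modalities internal to plain HoTT. These are
interpretations, and do not compare the models with the diagrams in both
directions.

In this paper we prove the full claim for every $\M$. Let $\Mod$ be the
category of models of MTT with univalent universes and crisp identity
induction. Let $\Top$ be the $\infty$-category of homotopy-coherent
diagrams of elementary $\infty$-toposes and left exact functors.
Theorem~\ref{thm:main} gives an equivalence
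\[
  \Mod[W^{-1}]\;\simeq\;\Top ,
\]
where $W$ consists of the morphisms along which closed terms lift up to
identification. The 2-category $\M$ need not be finite, and the functors
need not have adjoints. We do not use the unimodal theorem, which is the
case $\M=1$.

The difficulty lies with morphisms. A model of MTT has \emph{locks},
operations on contexts that behave as left adjoints to the modalities,
and a morphism of models preserves them strictly. A diagram has no
locks. They can be adjoined formally, but morphisms of diagrams do not
preserve the result. In Section~\ref{sec:ho} we therefore extract a
diagram $\Ho\C$ from the lock-free contexts of a model $\C$, and show
that the other contexts determine pro-objects of it.
Section~\ref{sec:psh} provides categories of simplicial presheaves with
strict locks. These are combined in Section~\ref{sec:real} to prove the
central result, Theorem~\ref{thm:real}: every morphism of diagrams
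$E\to\Ho\C$ comes from a fibration of models $\D\to\C$. The equivalence
is deduced from this in Section~\ref{sec:main}.

Several ingredients are borrowed. The sites of Section~\ref{sec:psh} are
a homotopical form of co-dextrification. Type formers are made strict by
Voevodsky's method of generic contexts~\cite{Voe}, inside the universes
of~\cite{Shu19}. The idea of obtaining an internal language theorem by
strictifying \emph{non-univalent} universes over a univalent one is that
of Nguyen and Uemura~\cite{NU}.

Finally, Section~\ref{sec:app} gives applications to completeness, to
crisp and spatial modalities, and to homotopy canonicity.

\section{Models and diagrams}
\label{sec:def}

We work classically and assume that there are arbitrarily large
inaccessible cardinals. ``Small'' refers to a fixed one, and we pass to
larger ones when a construction needs it. Fix a small strict 2-category
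$\M$, with objects (\emph{modes}) $p,q,r$ and 1-cells $\mu,\nu,\rho$. We
write $N$ for the nerve, $\Sp$ for the $\infty$-category of spaces, and
$\pt(x)=\Map(1,x)$ for the space of points of an object $x$.

Our type theory is MTT in its algebraic presentation~\cite{GKNB}. As
in~\cite{LOPS}, the hierarchy of universes is non-cumulative.

\begin{definition}[\textbf{Models}]
  \label{def:model}
  A \emph{model} $\C$ has categories $\C_p$ of contexts, with terminal
  objects. It has \emph{locks} $L_\mu:\C_q\to\C_p$ for $\mu:p\to q$ and
  \emph{keys} $L_\nu\Rightarrow L_\mu$ for 2-cells $\mu\Rightarrow\nu$,
  forming a strict 2-functor. On each $\C_p$ there are presheaves
  $\Ty_i$ of types of level $i\in\mathbb{N}$, and of their terms. For
  $A\in\Ty_i(L_\mu\Gamma)$ there is a context $\Gamma.(\mu\mid A)$,
  representing pairs of a substitution $\sigma:\Delta\to\Gamma$ and a
  term of $A[L_\mu\sigma]$. We write $\Gamma.A$ when $\mu=1$. The
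  following structure is given, stably under substitution.
  \begin{itemize}
  \item[(N)] Each level has a unit type, $\Sigma$-types and modal
    function types $\Pi_{(\mu\mid A)}B$, with $\beta$ and $\eta$ rules.
    Each type of level $i$ has a lift to level $i+1$ with the same
    terms, and there is a type $U_i$ of level $i+1$ whose terms are the
    types of level $i$, in both cases up to a given natural bijection.
  \item[(P)] Each level has identity types with their constructor
    $\mathsf{refl}$. For $A\in\Ty_i(L_\mu\Gamma)$ there is
    $\md{\mu}{A}\in\Ty_i(\Gamma)$, with a constructor $\mathsf{mod}$
    from terms of $A$ to terms of $\md{\mu}{A}$. For every $\nu$, the
    constructors induce substitutions
    \begin{equation}
      \label{eq:con}
      \Gamma\to\Gamma.(\nu\mid A).(\nu\mid\Id(a,-))
      \qquad\qquad
      \Gamma.(\nu\mu\mid A)\to\Gamma.(\nu\mid\md{\mu}{A}).
    \end{equation}
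  \item[(E)] For each substitution $c$ in \eqref{eq:con} and each type
    $B$ over its codomain, an eliminator sends a term $b$ of $B[c]$ to a
    term $b'$ of $B$ with $b'[c]=b$.
  \item[(A)] There are constants for function extensionality and
    univalence, at each mode and level.
  \end{itemize}
  Morphisms preserve everything strictly. We write $\Mod$ for the
  category of small models, and $\Tm(A)$ for the set of closed terms of
  a closed type $A$. A morphism $f:\D\to\C$ is a \emph{weak equivalence}
  if, for every closed type $A$ of $\D$ and $b\in\Tm(fA)$, there is
  $a\in\Tm(A)$ such that $\Id(fa,b)$ has a closed term.
\end{definition}

Elimination for the first map in \eqref{eq:con} is the crisp identity
induction of \cite[Section~4]{LOPS}, for an arbitrary modality. Since
there are function types and universes, weak equivalences also lift
types, and terms with free variables. Models are the algebras of a
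finitary generalized algebraic theory. So $\Mod$ is locally finitely
presentable, limits and filtered colimits are computed on the underlying
sets, and the initial object is the syntax.

A \emph{diagram} $E$ is a family of quasi-categories $E_p$ with an
associative and unital action $N\M(p,q)\times E_p\to E_q$, written
$(\mu,x)\mapsto\mu x$. Inverting the modewise equivalences gives the
$\infty$-category of all homotopy-coherent functors from $\M$ to
$\infty$-categories \cite[Sections~A.3.3--A.3.4]{HTT}, and maps of
diagrams are taken there. We use the usual properties of this functor
category. Limits, filtered colimits, comma objects, and localizations at
classes of maps closed under the action are computed modewise.
Pseudofunctors to categories, pseudonatural transformations and
invertible modifications give objects, maps and homotopies. By the
injective model structure, any map out of a given diagram is represented
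by a strict map into a replacement of its codomain.

A \emph{module} $H$ is the same kind of thing with an action on the
right, $H_q\times N\M(p,q)\to H_p$. Then $\Fun(H,\Sp)$ is a diagram. For
example, the categories $\C_p^\op$ form a module, with
$\Gamma\mu=L_\mu\Gamma$.

A map $\pi$ in an $\infty$-category is \emph{univalent} if the space of
cartesian squares from any map to $\pi$ is empty or
contractible~\cite{GK}.

\begin{definition}[\textbf{Diagrams of toposes}]
  \label{def:top}
  An \emph{elementary $\infty$-topos} is here a finitely complete,
  locally cartesian closed $\infty$-category with classes of maps
  $S_0\subseteq S_1\subseteq\cdots$ such that:
  \begin{itemize}
  \item $S_i$ is the class of pullbacks of a univalent map
    $\pi_i:\tU_i\to U_i$, and $U_i\to1$ lies in $S_{i+1}$;
  \item $S_i$ contains the equivalences and is closed under composition,
    diagonals, and dependent products along its own members;
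  \item every map lies in some $S_i$.
  \end{itemize}
  In a \emph{diagram of toposes}, each $E_p$ has this structure and each
  $\mu$ preserves finite limits and the classes $S_i$. A map of such
  diagrams is \emph{logical} if its components preserve finite limits
  and dependent products, and send each $\pi_i$ to a map equivalent to
  $\pi_i$. (By univalence that equivalence is unique.) Small diagrams of
  toposes and logical maps form the $\infty$-category $\Top$.
\end{definition}

As in~\cite{Mar}, colimits and subobject classifiers are not part of the
definition; they can be imposed as axioms (Section~\ref{sec:app}). A
diagram of Grothendieck $\infty$-toposes and accessible left exact
functors gives an example. One takes sufficiently large inaccessibles
$\kappa_0<\kappa_1<\cdots$, keeps the objects that are
$\kappa_i$-compact for some $i$, and lets $S_i$ consist of the
relatively $\kappa_i$-compact maps \cite[Section~6.1.6]{HTT},~\cite{GK}.

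\begin{lemma}
  \label{lem:top}
  \textup{(a)} $\Top$ has finite limits, computed modewise.
  \textup{(b)} A logical map $F$ is an equivalence if
  $\pt(x)\to\pt(Fx)$ is surjective on components for every object $x$.
\end{lemma}
\begin{proof}
  (a) In a pullback of logical maps, finite limits and dependent
  products are computed componentwise. The maps $\pi_i$ assemble to a
  univalent map. By univalence, a map is a pullback of it just when all
  its components lie in $S_i$. The remaining conditions follow.

  (b) For $n\geq0$ and $s:S^{n-1}\to\pt(x)$, the points of the fibre of
  $x\to x^{S^{n-1}}$ over $s$ are the extensions of $s$ to the disc. The
  hypothesis for these fibres says that $\pt(x)\to\pt(Fx)$ is an
  equivalence. Applied to exponentials this shows that $F$ is fully
  faithful. Applied to the $U_i$ it shows that $F$ is essentially
  surjective.
\end{proof}

\section{The diagram presented by a model}
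\label{sec:ho}

Fix a model $\C$. A \emph{telescope} is a finite list of extensions
$1.(\mu_1\mid A_1).\cdots.(\mu_n\mid A_n)$. Let $T_p$ be the category of
telescopes at mode $p$ and all substitutions between them. For
$\mu:p\to q$ and $\Theta\in T_p$ there is a telescope $\mu\Theta$ with
\begin{equation}
  \label{eq:adj}
  \C_q(\Gamma,\mu\Theta)\cong\C_p(L_\mu\Gamma,\Theta).
\end{equation}
It is defined by $\mu1=1$ and
$\mu(\Theta.(\nu\mid A))=\mu\Theta.(\mu\nu\mid A[L_\nu\varepsilon])$,
where $\varepsilon:L_\mu(\mu\Theta)\to\Theta$ is the counit. With
2-cells acting by the mates of the keys, $T$ is a diagram of categories,
strictly functorial in $\C$.

Write $\pi_i:\tU_i\to U_i$ for the projection from the telescope
$(A:U_i,\,a:A)$ to $(A:U_i)$. Each projection
$\Gamma.(\mu\mid A)\to\Gamma$ is a pullback of some $\mu\pi_i$. A
\emph{display map} is a composite of such projections and isomorphisms.
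It is a \emph{type projection} if all the modalities involved are
identities. Using lifts and $\Sigma$-types, any type projection is
isomorphic to some $\Gamma.A\to\Gamma$. The dependent product of a type
projection along a display map exists in $\C_p$ and is a type
projection. The action of $\M$ on $T$ preserves display maps and their
pullbacks.

A \emph{constructor map} is a map of telescopes obtained by pulling
back, along a display map, an instance of \eqref{eq:con} in which
$\Gamma$ is a telescope. These maps are closed under the action of $\M$,
because $\nu$ in \eqref{eq:con} is arbitrary.

\begin{definition}[\textbf{Diagram of a model}]
  $\gamma:T\to\Ho\C$ is the localization of $T$ at the constructor maps.
\end{definition}

Let $T^0_p\subseteq T_p$ be the full subcategory of telescopes whose
modalities are all identities. With type projections and homotopy
equivalences it is a fibration category~\cite{AKL}. Its localization is
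finitely complete and locally cartesian closed, and the localization
functor $\gamma^0$ preserves the terminal object, pullbacks of
fibrations, and dependent products of fibrations along fibrations;
see~\cite{Kap} and \cite[Sections~7.5--7.6]{Cis}. A functor on $T_p^0$
that inverts the reflexivity maps into path objects identifies homotopic
maps, and so inverts homotopy equivalences. In particular $\gamma$ does.

Call a map of contexts \emph{anodyne} if it has the left lifting
property against type projections. The maps \eqref{eq:con} are anodyne
by (E). Transposing across dependent products shows that anodyne maps
are stable under pullback along display maps. So constructor maps are
anodyne. Lifting against $U_i\to1$ shows that types extend along anodyne
maps.

Every telescope has a map $\eta:\Theta\to\Theta^\bullet$ into an object
of $T^0_p$ that is a composite of constructor maps. Indeed, given $\eta$
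for $\Theta$, extend $\md{\mu}{A}$ to a type $B$ over $\Theta^\bullet$
and take
\[
  \Theta.(\mu\mid A)\longrightarrow\Theta.\md{\mu}{A}
  \longrightarrow\Theta^\bullet.B .
\]
Mapping spaces can be computed by resolutions, in the manner of Dwyer
and Kan~\cite{DK}.

\begin{lemma}
  \label{lem:frame}
  For $C\in T^0_p$ there is a semisimplicial object $C_\bullet$ in
  $T^0_p$, with $C_0=C$ and $C_1$ its path object, such that the
  presheaf of spaces
  \[
    \Phi(\Gamma)=\colim_n\,\C_p(\Gamma,C_n)
  \]
  inverts anodyne maps. It restricts to $\Map(\gamma-,\gamma C)$ on
  $T_p$ and to $\Map(\gamma^0-,\gamma^0C)$ on $T^0_p$.
\end{lemma}
\begin{proof}
  Take a Reedy fibrant replacement of the constant object. Its matching
  maps are type projections and its face maps are homotopy equivalences.
  A horn is built from a vertex by filling horns of lower dimension. So,
  by induction, the map from $C_n$ to the object of $(n,k)$-horns is an
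  acyclic fibration, and hence has a section. Thus each
  $\C_p(\Gamma,C_\bullet)$ is a semisimplicial Kan complex. An anodyne
  map induces a map of these Kan complexes that lifts against all
  boundary inclusions, and such a map is a homotopy
  equivalence~\cite{RS}.

  It follows that $\Phi\simeq\gamma^*\gamma_!\Phi$ on $T_p$. Now
  $\gamma_!\Phi$ is the colimit of the presheaves represented by the
  $\gamma C_n$. This is a diagram of equivalences on a weakly
  contractible category, so its colimit is represented by $\gamma C$.
  The same argument applies to $\gamma^0$.
\end{proof}

By this lemma and the maps $\eta$, the localization of $T^0_p$ is
equivalent to $(\Ho\C)_p$, and we identify them. Moreover, every map
$\gamma\Theta\to\gamma C$ is represented by a substitution. For a closed
type $A$, the components of $\pt(\gamma A)$ are the closed terms of $A$
up to identification.

\begin{rem}
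  \label{rem:axioms}
  Let $I$ be a functor from $T^0_p$ to a locally cartesian closed
  $\infty$-category which inverts reflexivity maps and preserves the
  terminal object, pullbacks of type projections and their dependent
  products. It sends $\Sigma$, $\Pi$ and $\Id$ to composites, dependent
  products and diagonals. So it sends the statement that a family is
  contractible to the subobject of the base over which the image of the
  family is invertible. Consequently it sends the type of function
  extensionality to a terminal object. It sends the type of univalence
  for $U_i$ to a subterminal object, which is terminal just when
  $I\pi_i$ is univalent~\cite{GK}. None of this uses (A).
\end{rem}

An \emph{interpretation} of $\C$ in a diagram of toposes $E$ is a map of
diagrams $T\to E$ that inverts constructor maps and preserves terminal
objects, pullbacks of display maps, dependent products of type
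projections along display maps, and the $\pi_i$.

\begin{propo}
  \label{prop:ho}
  With the maps $\gamma\pi_i$, the diagram $\Ho\C$ is a diagram of
  toposes, and $\gamma$ is an interpretation. Composition with $\gamma$
  identifies logical maps $\Ho\C\to E$ with interpretations of $\C$ in
  $E$. The resulting functor $\Ho:\Mod\to\Top$ inverts exactly the weak
  equivalences.
\end{propo}
\begin{proof}
  We first show that $\gamma$ preserves pullbacks of display maps. By
  pasting, it suffices to treat a pullback of $\mu\pi_i$. The maps
  $\mathsf{mod}$ replace this by a pullback square of type projections.
  By pasting again, we may take it to be the square classifying a type
  $B$ over a telescope $\Theta$. Extending $B$ along $\eta$ factors this
  square into one whose horizontal maps $\gamma$ inverts and a pullback
  in $T^0_p$.

  For dependent products, let $B$ be a type over $\Theta.(\mu\mid A)$
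  and extend it to $B'$ over $\Theta.\md{\mu}{A}$. Restriction
  $\Pi_{\md{\mu}{A}}B'\to\Pi_{(\mu\mid A)}B$ commutes with evaluation,
  and it is a fibrewise equivalence by (E) and function extensionality.
  Extending these types and this equivalence along $\eta$ reduces us to
  a dependent product in $T^0_p$, which $\gamma$ preserves.

  Every map of $(\Ho\C)_p$ is equivalent to the image of a type
  projection in $T^0_p$. The same holds for composable pairs and for
  cospans. The pullbacks of $\gamma\pi_i$ are the maps arising from
  types of level $i$. So the closure conditions of
  Definition~\ref{def:top} follow from (N) and (P), and univalence
  follows from (A) and Remark~\ref{rem:axioms}. Each $\mu$ is left exact
  because it preserves the terminal telescope and pullbacks of display
  maps. It preserves $S_i$ because $\gamma$ inverts $\mathsf{mod}$.

  An interpretation factors uniquely through the localization, and the
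  factorization is logical by the same description of cospans and
  composable pairs. The last claim follows from Lemma~\ref{lem:top}(b)
  and the description of $\pi_0\pt(\gamma A)$.
\end{proof}

A context containing locks need not give an object of $\Ho\C$, but it
does give a pro-object. For a small finitely complete $\infty$-category
$\mathcal{E}$, let $\Lex(\mathcal{E})$ be the $\infty$-category of left
exact functors from $\mathcal{E}$ to small spaces. It is presentable,
and its objects are the filtered colimits of corepresentables
\cite[Section~5.3.5]{HTT}. For $\Gamma\in\C_p$ let
$h^\Gamma=\C_p(\Gamma,-):T_p\to\Sp$. Define
$\widehat\Gamma\in\Lex((\Ho\C)_p)$ to be the reflection of
$\gamma_!h^\Gamma$, so that
\[
  \Map(\widehat\Gamma,\psi)\simeq\Map(h^\Gamma,\psi\gamma).
\]
If $\Theta$ is a telescope then $\widehat\Theta=\Map(\gamma\Theta,-)$.

\begin{lemma}
  \label{lem:pro}
  Let $Y\to G$ be a display map of telescopes and $\Gamma\to G$ a
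  substitution from an arbitrary context. Then $\widehat{(-)}$ takes the
  pullback square defining $\Gamma\times_GY$ to a pushout.
\end{lemma}
\begin{proof}
  Fix $\psi$ and put $\Psi(\Gamma)=\Map(\widehat\Gamma,\psi)$. We must
  show that $\Psi$ preserves the pullback. By Lemma~\ref{lem:frame} and
  the coend formula for Kan extensions,
  $(\gamma_!h^\Gamma)(\gamma C)\simeq\colim_n\C_p(\Gamma,C_n)$. The same
  formula computes the Kan extension along $\gamma^0$ of the restriction
  of $h^\Gamma$. Hence $\Psi$ inverts anodyne maps, and
  \[
    \Psi(\Gamma)\simeq
    \lim_{(\Gamma\to C)\,\in\,\Gamma\downarrow T^0_p}\psi\gamma C .
  \]
  Using $\mathsf{mod}$ and pasting as before, we may therefore suppose
  that $Y\to G$ is $\pi_i$.

  Let $\mathcal{K}$ be the category of factorizations $\Gamma\to C\to G$
  with $C\to G$ a type projection in $T^0_p$. Let $\mathcal{K}'$ be the
  corresponding category for $\Gamma\times_GY\to Y$. The functors
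  \[
    \mathcal{K}\to\Gamma\downarrow T^0_p
    \qquad
    \mathcal{K}'\to(\Gamma\times_GY)\downarrow T^0_p
    \qquad
    -\times_GY:\mathcal{K}\to\mathcal{K}'
  \]
  have right adjoints: product with $G$, product with $Y$, and dependent
  product along $Y\to G$. So restricting along them does not change
  limits. Also $\mathcal{K}$ is weakly contractible, as it has a
  terminal object. Therefore
  \[
    \Psi(\Gamma\times_GY)\simeq\lim_{\mathcal{K}}\,
    (\psi\gamma C\times_{\psi\gamma G}\psi\gamma Y)
    \simeq\Psi(\Gamma)\times_{\Psi(G)}\Psi(Y).\qedhere
  \]
\end{proof}

\section{Presheaves with strict locks}
\label{sec:psh}

Given a module $H$, we want to present the diagram $\Fun(H,\Sp)$ inside
model categories on which $\M$ acts by strict locks. We also need to
keep track of a given module of ordinary categories $Z$ and a strict map
$z:NZ\to H$. Later $Z$ will consist of the contexts of a model.

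\begin{lemma}
  \label{lem:K}
  The map $z$ factors strictly as $NZ\to NK\xrightarrow{w}H$, where $K$
  is a module of categories and each $w_p$ is a localization.
\end{lemma}
\begin{proof}
  The $n$-simplices of $H_q$ correspond to strict maps into $H$ from the
  nerve of the free module $\M(-,q)\times[n]$. Let $J$ have as objects
  all these maps together with $z$, and as morphisms the maps of modules
  of categories over $H$. Write $s_t:NZ_t\to H$ for the object $t\in J$.
  Let $K_p$ be the Grothendieck construction of $t\mapsto(Z_t)_p$, with
  $\M$ acting on the fibres. A chain $(t_0,x_0)\to\dots\to(t_n,x_n)$ in
  $K_p$ pushes forward to a functor $c:[n]\to(Z_{t_n})_p$, and $w$ sends
  it to $s_{t_n}\circ Nc$. This is a map of modules, and it restricts to
  $z$ on the fibre over $z$.

  Consider the functors
  \[
    \Delta/NK_p\xrightarrow{\;u\;}\Delta/H_p\xrightarrow{\;v\;}K_p
    \xrightarrow{\;w\;}H_p ,
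  \]
  where the first two categories are categories of simplices and $u$ is
  induced by $w$. The functor $v$ sends an $n$-simplex to the object
  $(1_p,n)$ of the corresponding free module. Then $wv$ is the last
  vertex map. For a chain as above, $c$ induces a map
  $\M(-,p)\times[n]\to Z_{t_n}$ over $H$ sending $(1_p,n)$ to $x_n$.
  These maps form a natural transformation from $vu$ to the last vertex
  map, and $w$ sends its components to identities.

  Last vertex maps are localizations \cite[Theorem~1.3]{Ste} and are
  surjective on edges. So, after we invert in all four categories the
  maps that become invertible in $H_p$, both $vu$ and $wv$ are
  equivalences. Then so is $w$.
\end{proof}

For a strict 2-functor $\Lambda$ from $\M$ to simplicially enriched
categories, let $\PP_p$ be the category of enriched presheaves on
$\Lambda_p$ with the injective model structure. It presents the
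$\infty$-category $\PP_p^\infty$ of presheaves of spaces
\cite[Proposition~4.2.4.4]{HTT}. Restriction along $\Lambda_\mu$ gives
strict locks $L_\mu$, with keys. The locks preserve monomorphisms and
weak equivalences, so their right adjoints $R_\mu$ are right Quillen.

\begin{propo}
  \label{prop:site}
  One can choose $\Lambda$ so that:
  \begin{itemize}
  \item[\textup{(a)}] there are left exact functors
    $\ell:\PP^\infty_p\to\Fun(H_p,\Sp)$ with fully faithful right
    adjoints $\ell_*$;
  \item[\textup{(b)}] on fibrant objects, with $\mu$ acting by $R_\mu$,
    these form a map of diagrams;
  \item[\textup{(c)}] there are functors $\zeta:Z_p^\op\to\PP_p$,
    commuting strictly with locks and keys, such that
    $z^*\ell Y\simeq\Map(\zeta-,Y)$ as maps of diagrams in the fibrant
    object $Y$.
  \end{itemize}
\end{propo}
\begin{proof}
  Take $K$ from Lemma~\ref{lem:K}. For $k\in K_p$ choose a projectively
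  fibrant and cofibrant simplicial presheaf $Q_k$ on $K_p$ presenting
  $H_p(w-,wk)$, and a vertex $e_k\in Q_k(k)$ presenting the identity.
  For $\rho:p\to q$ put $\rho^*Q_k=Q_k(-\rho)$. This presheaf on $K_q$
  is fibrant and inverts the maps that $w$ inverts. As $w$ is a
  localization, the Yoneda lemma shows that evaluation at $e_l$ is a
  weak equivalence
  \begin{equation}
    \label{eq:yon}
    \Map(Q_l,\rho^*Q_k)\to Q_k(l\rho)\qquad(l\in K_q).
  \end{equation}
  A 2-cell $\theta:\rho\Rightarrow\rho'$ induces
  $\theta^*:\rho'^*Q_k\to\rho^*Q_k$.

  The objects of $\Lambda_r$ are the pairs $(k,\mu)$ with $k\in K_p$ and
  $\mu:p\to r$. Given another object $(l,\nu)$, with $\nu:q\to r$, form
  for each $n$ the category of triples
  \[
    \rho:p\to q\qquad\alpha:\mu\Rightarrow\nu\rho\qquad
    f\in\Map(Q_l,\rho^*Q_k)_n .
  \]
  A morphism to $(\rho',\alpha',f')$ is a 2-cell
  $\theta:\rho\Rightarrow\rho'$ with $\alpha'=\nu\theta\cdot\alpha$ and
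  $f=\theta^*f'$. Define $\Lambda_r((k,\mu),(l,\nu))$ to be the diagonal
  of the nerves of these categories. Composition is
  \[
    (\sigma,\beta,g)\circ(\rho,\alpha,f)=
    (\sigma\rho,\;\beta\rho\cdot\alpha,\;\sigma^*f\circ g)
  \]
  on triples, and horizontal composition on 2-cells. A 1-cell out of $r$
  acts by postcomposition with $\mu$ and $\alpha$. A 2-cell $\beta$
  between such 1-cells acts by the transformation with components
  $(1,\beta\mu,\mathrm{id})$, which is strictly natural by the
  interchange law. This defines $\Lambda$.

  For $x\in K_r$ define $h_x\in\PP_r$ by $h_x(k,\mu)=Q_k(x\mu)$. A
  triple acts by
  \[
    Q_l(x\nu)\xrightarrow{\;f\;}Q_k(x\nu\rho)
    \xrightarrow{\;\alpha^*\;}Q_k(x\mu),
  \]
  and triples joined by a morphism act equally. We obtain functors
  $h:K_r^\op\to\PP_r$ with $L_\mu h_x=h_{x\mu}$, and likewise for keys.

  The vertex $e_x\in h_x(x,1)$ induces a weak equivalence
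  $\Lambda_r(-,(x,1))\to h_x$. Indeed, when $\nu=1$ each component of
  the category of triples contains exactly one object of the form
  $(\mu,\mathrm{id},f)$, and that object is initial in it. So
  $\Lambda_r((k,\mu),(x,1))\to\Map(Q_x,\mu^*Q_k)$ is a weak equivalence,
  and \eqref{eq:yon} applies.

  The functor $h$ inverts the maps that $w$ inverts. It therefore
  induces a functor $H_r^\op\to\PP_r^\infty$ with representable values,
  that is, a functor of $\infty$-categories $\iota:H_r^\op\to\Lambda_r$.
  The composite
  \[
    H_r(wy,wx)\to\Map_{\PP_r^\infty}(h_x,h_y)\simeq h_y(x,1)=Q_x(y)
  \]
  is natural in $y$ and sends the identity to $e_x$, so it is an
  equivalence. Thus $\iota$ is fully faithful, and $\ell=\iota^*$
  satisfies (a).

  For fibrant $Y$, the functor $w^*\ell Y$ is $x\mapsto\Map(h_x,Y)$.
  This is pseudonatural in the mode, by the isomorphisms
  $\Map(h_x,R_\mu Y)\cong\Map(h_{x\mu},Y)$. Since $w^*$ is a fully
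  faithful map of diagrams, we get (b). For (c), restrict $h$ along
  $Z\to K$.
\end{proof}

Each $\PP_p$ is a presheaf topos with a right proper model structure
whose cofibrations are the monomorphisms. Hence the dependent product of
a fibration along a fibration is a fibration, and it computes the
dependent product in $\PP_p^\infty$. Call a map \emph{$\kappa$-small} if
its fibres have fewer than $\kappa$ elements. For large inaccessible
$\kappa$, such maps are closed under composition, dependent products and
the $R_\mu$. We use Shulman's theorem \cite[Theorem~5.22 and
Section~8]{Shu19}: \emph{for all sufficiently large inaccessible
$\kappa$, there is in $\PP_p$ a univalent $\kappa$-small fibration
$\widetilde V\to V$, with $V$ fibrant, of which every $\kappa$-small
fibration is a strict pullback.}

Call a map of $\PP_p^\infty$ \emph{local} if its naturality square for
the unit $1\to\ell_*\ell$ is cartesian. Local maps are closed under
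composition, pullback and left cancellation. If $B\to Y$ is local and
$f:Y\to G$ is any map, then for $W\to G$ we have
\[
  \Map_G(W,\Pi_fB)\simeq
  \Map_{\ell Y}(\ell W\times_{\ell G}\ell Y,\ell B)\simeq
  \Map_{\ell G}(\ell W,\Pi_{\ell f}\ell B).
\]
Consequently
\begin{equation}
  \label{eq:pi}
  \Pi_fB\to G\text{ is local, and }\ell(\Pi_fB)\simeq\Pi_{\ell f}\ell B .
\end{equation}

\section{Strict morphisms from logical maps}
\label{sec:real}

\begin{definition}[\textbf{Fibrations and cellular models}]
  A morphism $f:\D\to\C$ is a \emph{fibration} if, for every closed type
  $A$ of $\D$, the map
  \[
    \Tm(A)\longrightarrow\Tm(fA)\times_{\pt(\gamma fA)}\pt(\gamma A)
  \]
  into the homotopy pullback is surjective on components. A model is
  \emph{cellular} if it is obtained from the initial model by freely
  adjoining a well-ordered sequence of closed terms of closed types.
\end{definition}

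\begin{theorem}[\textbf{Realization}]
  \label{thm:real}
  Let $\C\in\Mod$ and let $F:E\to\Ho\C$ be a map in $\Top$. Then there
  are a small cellular model $\D$, a fibration $\D\to\C$, and an
  equivalence $\Ho\D\simeq E$ over $\Ho\C$.
\end{theorem}

The proof takes up this section. We will strictify the pullback diagram
\[
  X=T\times_{\Ho\C}E .
\]
Write $x_T$ and $x_E$ for the components of an object or map $x$ of $X$.
Call a map of $X$ a display map, or a type projection, if its
$T$-component is one. By Proposition~\ref{prop:ho}, $X$ has terminal
objects, pullbacks of display maps, and dependent products of type
projections along display maps, all computed componentwise. It also has
maps $\pi_i^X$, whose components are the $\pi_i$ of $T$ and of $E$.
These are in general not univalent, since they remember strict equality
of types in $\C$.

\paragraph{A site for $X$.}
Let $H_p$ be the comma $\infty$-category of tuples $a$ consisting of
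\[
  \Gamma\in\C_p^\op\qquad\varphi\in\Lex(E_p)\qquad
  \psi\in\Lex((\Ho\C)_p)\qquad h^\Gamma\to\psi\gamma\qquad
  \varphi\to\psi F .
\]
By \eqref{eq:adj} these form a module, with
$(\Gamma,\varphi,\psi)\mu=(L_\mu\Gamma,\varphi\mu,\psi\mu)$. The formula
\[
  (jx)(a)=\C_p(\Gamma,x_T)\times_{\psi(Fx_E)}\varphi(x_E)
\]
defines a map of diagrams $j:X\to\Fun(H,\Sp)$. Taking $\varphi$ and
$\psi$ constant at a point defines a map of modules $z:N\C^\op\to H$,
and
\begin{equation}
  \label{eq:zj}
  z^*jx\simeq\C_p(-,x_T)
\end{equation}
as maps of diagrams.\footnote{To obtain strict representatives, replace
$T$ by its replete image in presheaves on contexts, where $\M$ acts by
precomposition with locks. Then represent $\gamma$ by a strict map and
$F$ by a strict modewise isofibration.}

\begin{lemma}
  \label{lem:j}
  The functors $j$ are fully faithful. They preserve terminal objects,
  pullbacks of display maps, and dependent products of type projections
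  along display maps.
\end{lemma}
\begin{proof}
  By the Yoneda lemma, $jx$ is corepresented by
  $a_x=(x_T,\Map(x_E,-),\Map(Fx_E,-))$. Hence
  $\Map(jx,jy)\simeq(jy)(a_x)\simeq\Map(x,y)$. The stated limits are
  preserved because $h^\Gamma$, $\varphi$ and $\psi$ preserve them.

  Let $f:Y\to G$ be a display map of $X_p$, let $B\to Y$ be a type
  projection, and let $g\in(jG)(a)$. We may regard $a$ as a cospan
  $\widehat\Gamma\to\psi\leftarrow F_!\varphi$ of left exact functors,
  where $F_!$ is left adjoint to restriction. By Lemma~\ref{lem:pro},
  and since $F_!$ preserves pushouts, the pushout $a'$ of
  $a\leftarrow a_G\to a_Y$ exists and is computed componentwise. The
  fibre of $(\Pi_{jf}jB)(a)$ over $g$ is thus the fibre of
  $(jB)(a')\to(jY)(a')$ over the canonical point.

  The comparison map into this space from the fibre of $j(\Pi_fB)(a)$ is
  a pullback of three comparison maps, one for each component. For
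  $\Gamma$ it is the bijection between terms of $\Pi_fB$ over $\Gamma$
  and terms of $B$ over $\Gamma\times_GY$. For $\varphi$ corepresentable
  it is an equivalence by the universal property of $\Pi_f$. Both sides
  commute with filtered colimits in $\varphi$, so it is an equivalence
  for all $\varphi$. The same applies to $\psi$.
\end{proof}

\paragraph{Admissible presheaves.}
Apply Proposition~\ref{prop:site} to $H$ and $z$. Call $Y\in\PP_p$
\emph{admissible} if it is fibrant and $\ell Y\simeq j\sem{Y}$ for some
$\sem{Y}\in X_p$. By Proposition~\ref{prop:site}(b), admissible objects
are closed under the $R_\mu$, and $\sem{-}$ is a map of diagrams from
them to $X$. We abbreviate the components of $\sem{Y}$ to $Y_T$ and
$Y_E$.

Let $f$ be a fibration of admissible objects with $f_T$ a display map.
By Lemma~\ref{lem:j} and \eqref{eq:pi}, the following are admissible and
are preserved by $\sem{-}$:
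\begin{itemize}
\item the terminal object, and pullbacks of $f$ along maps of admissible
  objects;
\item the dependent product along $f$ of a local fibration $b$ of
  admissible objects, when $b_T$ is a type projection.
\end{itemize}

We now choose universes, by recursion on $i$ and at all modes together.
Represent $\ell_*j\pi^X_i$ by a fibration. Choose a sufficiently large
inaccessible $\kappa_i$ such that this fibration and all objects chosen
earlier are $\kappa_i$-small. Classify the fibration by a map into
Shulman's universe $V_i$ for $\kappa_i$, and factor that map as a weak
equivalence followed by a fibration $U_i'\to V_i$. Let
$\pi'_i:\tU'_i\to U'_i$ be the pullback of $\widetilde V_i\to V_i$. It
is a local fibration of admissible objects representing
$\ell_*j\pi^X_i$. By adjunction, for any map $f$ of admissible objects,
\begin{equation}
  \label{eq:sq}
  \text{squares from $f$ to $\pi_i'$ in $\PP^\infty_p$}\quad\simeq\quad
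  \text{squares from $\sem{f}$ to $\pi^X_i$ in $X_p$.}
\end{equation}

\begin{lemma}
  \label{lem:strict}
  Let $f:P\to G$ be a map of $\PP_p$. Every square from $f$ to $\pi'_i$
  in $\PP_p^\infty$ is homotopic to a strictly commuting one. If the
  square is cartesian and $f$ is a $\kappa_i$-small fibration, then it
  is homotopic to a strict pullback square.
\end{lemma}
\begin{proof}
  In the injective model structure on arrows, $f$ is cofibrant and
  $\pi'_i$ is fibrant. This gives the first claim. For the second,
  choose a strict pullback square from $f$ to $\widetilde V_i\to V_i$.
  By univalence it is homotopic to the composite of the given square
  with the one defining $\pi_i'$. Lift the bottom part of this homotopy
  along the fibration $U'_i\to V_i$. As $\pi'_i$ is a pullback, the top
  part then lifts uniquely. The lifted homotopy ends at a square whose
  composite with a strict pullback is a strict pullback, and which is
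  therefore one itself.
\end{proof}

\paragraph{Type formers.}
The premises of each rule of Definition~\ref{def:model} are represented
by a \emph{generic context} $G$. It is built from the $\pi_i$ and the
structure listed earlier, using the action of $\M$, pullbacks and
dependent products. For example, the generic context for
$\Pi_{(\mu\mid A)}B$ is the dependent product of
$\mu\tU_i\times U_i\to\mu\tU_i$ along $\mu\pi_i$. By the Yoneda lemma,
the structure of $\C$ amounts to the following data in
$T$~\cite{Voe,GKNB}.
\begin{itemize}
\item[(N)] Pullback squares to $\pi_i$ from certain maps $P\to G$. These
  are the identity of $1$, the generic composite, the generic modal
  dependent products and, for $i>0$, the maps $\pi_{i-1}$ and
  $U_{i-1}\to1$.
\item[(P)] Commuting squares to $\pi_i$ from the diagonal
  $\tU_i\to\tU_i\times_{U_i}\tU_i$ and from each $\mu\pi_i$.
\item[(E)] Sections of the restriction maps
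  $r:\Pi_YB\to\Pi_C\,c^*B$. Here $c:C\to Y$ is a generic instance of
  \eqref{eq:con} over $G$, and $B$ is the generic type over $Y$ of a
  given level.
\end{itemize}
Conversely, such data for the maps $\pi'_i$ make $\PP$ a model, apart
from (A). Its types are the maps into the $U'_i$, and its context
extensions are pullbacks of the $R_\mu\pi'_i$. We construct these data
in $\PP$ so that \emph{their $T$-components are the data of $\C$}.
Primes denote the generic objects formed in $\PP$. By the closure
properties above they are admissible, and their components are the
corresponding generic objects of $T$ and $E$. Note that homotopic
choices have equal $T$-components, since $T_p$ is an ordinary category.

(N) The map $P'\to G'$ is a local $\kappa_i$-small fibration. Its
$E$-component lies in $S_i$, and so has a cartesian square to $\pi_i$.
Its $T$-component has the pullback square given by $\C$. The images of
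these two squares in $\Ho\C$ agree, by univalence. So they form a
cartesian square in $X$, and hence a square to $\pi'_i$ by
\eqref{eq:sq}. The latter is cartesian because $P'\to G'$ is local. By
Lemma~\ref{lem:strict} we can make it a strict pullback.

(P) The square given by $\C$ becomes cartesian in $\Ho\C$, since
$\gamma$ inverts constructor maps. In $E$, both the diagonal of $\pi_i$
and $\mu\pi_i$ lie in $S_i$. As before we get a square in $X$, with
cartesian $E$-component, and then a strictly commuting square in $\PP$.

We also want the maps \eqref{eq:con} in $\PP$ to be monomorphisms. For
identity types they are sections. For modal types, put
$G'=R_\mu U_i'$ and $C'=R_\mu\tU_i'$. Let $Y'\to G'$ be the pullback of
$\pi'_i$ given by our square, with comparison map $C'\to Y'$. Let $C'^+$
be the partial map classifier of $C'$ in the slice over $G'$. It is
injective in that slice, so $C'^+\to G'$ is an acyclic fibration, and it
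is $\kappa_i$-small. The comparison map factors as
\[
  C'\rightarrowtail Y''=Y'\times_{G'}C'^+\xrightarrow{\;\sim\;}Y' .
\]
By Lemma~\ref{lem:strict}, the induced square from $Y''\to G'$ to
$\pi'_i$ is homotopic to a strict pullback. We use its restriction to
$C'$ in place of the original square, to which it is homotopic. Its
comparison map is monic, and remains so under $R_\nu$ and pullback.

(E) The map $c':C'\to Y'$ is now a monomorphism between fibrations over
$G'$. It follows that $r'$ is a fibration. Indeed, a lifting problem
against an acyclic cofibration $W_0\to W_1$ over $G'$ transposes to one
for the fibration $B'\to Y'$ against
\[
  (W_0\times_{G'}Y')\cup(W_1\times_{G'}C')\rightarrowtail
  W_1\times_{G'}Y',
\]
and this monomorphism is acyclic by right properness. By the
construction in (P), $c'_E$ is an equivalence. Hence so are $r'_E$ and
$Fr'_E$, and their spaces of sections are contractible. The eliminator
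of $\C$ therefore lifts to a section of $\sem{r'}$. By \eqref{eq:pi} and
cancellation $r'$ is local, so we get a section of $r'$ in
$\PP^\infty_p$. Since $r'$ is a fibration, it is homotopic to a strict
section.

\paragraph{The morphism to $\C$.}
A locked admissible object need not be admissible, so $(-)_T$ is not yet
a morphism of models. We remedy this by equipping each presheaf with a
context of $\C$ and an element at that context.

For $\Gamma\in\C_p$ and any $Y\in\PP_p$, let $[\Gamma,Y]$ be the set of
maps $\zeta\Gamma\to Y$ in the homotopy category. If $Y$ is admissible,
then by Proposition~\ref{prop:site}(c) and \eqref{eq:zj} the space
$\Map(\zeta\Gamma,Y)$ is discrete and
\begin{equation}
  \label{eq:el}
  [\Gamma,Y]\cong\C_p(\Gamma,Y_T).
\end{equation}
These bijections carry transposition along $L_\mu\dashv R_\mu$ to
\eqref{eq:adj}.

Define $\D'$ as follows. A context is a triple $(\Gamma,\Gamma',\xi)$
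with $\Gamma\in\C_p$, $\Gamma'\in\PP_p$ and $\xi\in[\Gamma,\Gamma']$. A
substitution is a pair of maps, in $\C_p$ and in $\PP_p$, commuting with
the elements $\xi$. Locks and keys act componentwise. This is a strict
action, because $\zeta$ commutes with them and locks preserve all weak
equivalences. Types and terms are those of $\PP$ over $\Gamma'$. Let
$f:\D'\to\C$ send a context to $\Gamma$. On types and terms, which are
maps from $\Gamma'$ to $U'_i$ and $\tU'_i$, let it act by composing with
$\xi$ and applying \eqref{eq:el}.

The extension $\Gamma'.(\mu\mid A)$ is a homotopy pullback of
$R_\mu\pi_i'$, and the mapping spaces from $\zeta\Delta$ into the domain
and codomain of that map are discrete. Hence, for every $\Delta$,
\[
  [\Delta,\Gamma'.(\mu\mid A)]\cong
  [\Delta,\Gamma']\times_{\C(\Delta,\mu U_i)}\C(\Delta,\mu\tU_i).
\]
For $\Delta=\Gamma.(\mu\mid fA)$, the weakening of $\xi$ and the last
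variable determine an element $\xi^+$. The same bijection shows that
$(\Gamma.(\mu\mid fA),\Gamma'.(\mu\mid A),\xi^+)$ has the universal
property of context extension. So $\D'$ inherits (N), (P) and (E) from
$\PP$, and $f$ strictly preserves terminal contexts, locks, keys and
extensions.

For admissible $Y$, composition with $\xi$ gives a function
$\xi^*:\PP_p(\Gamma',Y)\to\C_p(\Gamma,Y_T)$, natural in $Y$ and in the
context. It commutes with pairing into pullbacks and with transposition
along locks. It commutes with $\lambda$-abstraction, because $(-)_T$
preserves evaluation maps. So if the premises of a rule are classified
by $g:\Gamma'\to G'$, then their images under $f$ are classified by
$\xi^*g:\Gamma\to G$. The generic instance of the rule in $\PP$ has that
of $\C$ as its $T$-component. By naturality in $Y$, therefore, $f$
preserves the rule strictly.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
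  By induction on length, in a telescope $(\Theta,\Theta',\xi)$ of $\D'$
  the presheaf $\Theta'$ is admissible, and $\xi$ corresponds to an
  isomorphism $\Theta\cong\Theta'_T$. These isomorphisms are natural and
  respect the action of $\M$. So $\sem{-}$ gives a map of diagrams from
  the telescopes of $\D'$ to $X$, whose $T$-component is isomorphic to
  the map induced by $f$. Its $E$-component satisfies the conditions for
  an interpretation; it inverts constructor maps by the construction in
  (P).

  A closed type $A$ of $\D'$ determines a fibrant presheaf equivalent to
  $\ell_*j\sem{A}$, and its closed terms are the global sections of that
  presheaf. Hence the map
  \begin{equation}
    \label{eq:surj}
    \Tm(A)\longrightarrow\pt\sem{A}
    =\Tm(fA)\times_{\pt(\gamma fA)}\pt(A_E)
  \end{equation}
  is surjective on components. If $A$ is the type of one of the
  constants (A), then $A_E$ and $FA_E$ are terminal by
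  Remark~\ref{rem:axioms}. So the constant of $\C$ lifts to a term of
  $A$. With these lifts, $\D'$ is a large model and $f$ is a morphism.

  It remains to reduce the size. Start with the initial model and its
  morphism to $\D'$. For each of its closed types $A$ and each component
  of $\pt\sem{A}$, freely adjoin a term of $A$, and send it to a term of
  $\D'$ lying in that component. Repeat this $\omega$ times. Since $X$
  is small, the colimit $\D$ is a small cellular model. Each of its
  closed types occurs at a finite stage, so \eqref{eq:surj} is
  surjective on components for $\D$ too.

  By Proposition~\ref{prop:ho} we obtain a logical map $\Ho\D\to E$ over
  $\Ho\C$. Every point of $\gamma fA$ is represented by a term, so by
  \eqref{eq:surj} every point of $A_E$ comes from a term of $A$. The
  logical map is thus an equivalence, by Lemma~\ref{lem:top}(b). Now
  \eqref{eq:surj} says that $\D\to\C$ is a fibration.
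\end{proof}

\section{The internal language theorem}
\label{sec:main}

The rest of the argument is formal. Call a map of spaces \emph{onto} if
it is surjective on components. Such maps are closed under composition
and pullback, so fibrations of models compose. A morphism is both a
fibration and a weak equivalence just when it is surjective on the
closed terms of each closed type. Cellular models lift against such
morphisms, one generator at a time.

\begin{lemma}
  \label{lem:pb}
  Fibrations are stable under pullback. The functor $\Ho$ preserves the
  terminal object and pullbacks of fibrations.
\end{lemma}
\begin{proof}
  The claim about the terminal object is immediate. Let $\D\to\C$ be a
  fibration and $\C'\to\C$ any morphism. A closed type of
  $\C'\times_\C\D$ is a pair $(A',B)$ lying over some $A$. Both maps in
  \[
    \Tm(A')\times_{\Tm(A)}\Tm(B)\to
    \Tm(A')\times_{\pt(\gamma A)}\pt(\gamma B)\to
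    \pt(\gamma A')\times_{\pt(\gamma A)}\pt(\gamma B)
  \]
  are onto. By Lemma~\ref{lem:top}, the comparison
  $\Ho(\C'\times_\C\D)\to\Ho\C'\times_{\Ho\C}\Ho\D$ is therefore an
  equivalence. That the first map is onto then says that the projection
  to $\C'$ is a fibration.
\end{proof}

\begin{lemma}
  \label{lem:lift}
  If $\A$ is cellular and $\D\to\C$ is a fibration, then the map
  \[
    \Hom(\A,\D)\longrightarrow
    \Hom(\A,\C)\times_{\Map(\Ho\A,\Ho\C)}\Map(\Ho\A,\Ho\D)
  \]
  is onto.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:pb}, a point of the codomain is a morphism $\A\to\C$
  together with a section $s$ of $\Ho(\A\times_\C\D)\to\Ho\A$. By
  Theorem~\ref{thm:real}, $s$ is realized by a fibration
  $\A'\to\A\times_\C\D$. The composite $\A'\to\A$ is a fibration and a
  weak equivalence, so it has a strict section. The resulting section of
  $\A\times_\C\D\to\A$ induces $s$, because the equivalence
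  $\Ho\A'\to\Ho\A$ has a contractible space of sections.
\end{proof}

\begin{theorem}[\textbf{Internal language}]
  \label{thm:main}
  For every small 2-category $\M$, the functor $\Ho$ induces an
  equivalence of $\infty$-categories
  \[
    \Mod[W^{-1}]\simeq\Top ,
  \]
  where $W$ is the class of weak equivalences. It takes the syntax to an
  initial object of $\Top$.
\end{theorem}
\begin{proof}
  Fix $E\in\Top$. We construct a semisimplicial object $\R_\bullet$ of
  cellular models whose matching maps $\R_n\to M_n\R$ are fibrations,
  together with an equivalence between $\Ho\R_\bullet$ and the constant
  object $E$. Suppose this has been done below degree $n$. The matching
  object $M_n\R$ is built from the terminal model by pulling back
  earlier matching maps. So $\Ho M_n\R\simeq E^{\partial\Delta^n}$ by
  Lemma~\ref{lem:pb}. Applying Theorem~\ref{thm:real} to the diagonal
  $E\to E^{\partial\Delta^n}$ gives $\R_n$ and extends the equivalence.

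  For cellular $\A$, the semisimplicial set $\Hom(\A,\R_\bullet)$ is
  augmented over the space $\Map(\Ho\A,E)$. By Lemma~\ref{lem:lift} its
  relative matching maps are onto, so it is a hypercover. A
  semisimplicial hypercover of a space has that space as its colimit
  \cite[Section~A.5]{SAG}. Thus
  \begin{equation}
    \label{eq:hyper}
    \colim_n\Hom(\A,\R_n)\simeq\Map(\Ho\A,E),
  \end{equation}
  naturally in $\A$. When $\A$ is initial the left-hand side is
  contractible, which proves the last claim.

  The small object argument gives every model a functorial cellular
  replacement that is surjective on closed terms. So $\Mod[W^{-1}]$ is
  also the localization $\lambda:\mathrm{Cell}\to\mathcal{L}$ of the
  full subcategory of cellular models. Let
  $\overline{\Ho}:\mathcal{L}\to\Top$ be the induced functor. Regard
  \eqref{eq:hyper} as an equivalence of presheaves on $\mathrm{Cell}$
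  and apply $\lambda_!$. All face maps of $\R_\bullet$ lie in $W$, and
  $\lambda_!\lambda^*\simeq1$, so we obtain
  \[
    \Map_{\mathcal{L}}(-,\lambda\R_0)\simeq\Map(\overline{\Ho}\,-,E).
  \]
  Hence $\overline{\Ho}$ has a right adjoint, whose counit is the
  equivalence $\Ho\R_0\simeq E$. When $E=\Ho\A$, the identity of $E$
  comes by \eqref{eq:hyper} from a morphism $\A\to\R_0$. This morphism
  represents the unit at $\A$. It is inverted by $\Ho$ and so lies in
  $W$. Thus the unit is invertible too.
\end{proof}

\section{Applications}
\label{sec:app}

\paragraph{Axioms and completeness.}
In practice a modal type theory is used together with postulates, such
as the interval and the tinyness axioms of~\cite{LOPS}. By a
\emph{theory} we mean a well-ordered list of constants, each with a
closed type formed from the earlier ones. Its syntax is a cellular model
$\A$, and its models form the coslice $\A/\Mod$. Propositional resizing
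is an example. So are natural numbers and pushouts, when they are
specified by their universal properties.

\begin{theorem}[\textbf{Free diagrams}]
  \label{thm:free}
  Let $\A$ be the syntax of a theory.
  \begin{itemize}
  \item[\textup{(a)}] $\Ho\A$ is obtained from the initial object of
    $\Top$ by freely adjoining, in order, a point of $\gamma A$ for each
    constant of type $A$.
  \item[\textup{(b)}] $\Ho$ induces an equivalence
    $(\A/\Mod)[W^{-1}]\simeq\Ho\A/\Top$.
  \item[\textup{(c)}] A closed type of the theory has a closed term if
    and only if the object it denotes has a point in every diagram of
    toposes equipped with an interpretation of the constants.
  \end{itemize}
\end{theorem}
\begin{proof}
  (a) At a limit stage, the telescopes form the filtered colimit of the
  earlier ones. So an interpretation is a compatible family of
  interpretations of the earlier stages, and Proposition~\ref{prop:ho}
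  applies.

  For a successor stage $\A[x:A]$, consider the $\infty$-category of
  triples consisting of $E\in\Top$, a logical map $G:\Ho\A\to E$ and a
  point of $G\gamma A$. It has finite limits. We claim that every map
  $t\to t_0$ into the triple $t_0$ given by $\A[x:A]$ has a section.
  Realize the underlying logical map by a fibration $\D\to\A[x:A]$. By
  Lemma~\ref{lem:lift}, the map $G$ of $t$ is realized by a morphism
  $\A\to\D$ over $\A[x:A]$. By the definition of fibration, the point of
  $t$ is realized by a term over $x$. Together these define a strict
  section, which proves the claim. Now, given any triple $t$ and any map
  $S^{n-1}\to\Map(t_0,t)$ with $n\geq0$, a section of
  $t_0\times_{t^{S^{n-1}}}t\to t_0$ extends it to the disc. So $t_0$ is
  initial.

  (b) Theorem~\ref{thm:real} also holds under $\A$. To see this, apply
  it, lift $\A$ by Lemma~\ref{lem:lift}, and take a cellular replacement
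  relative to $\A$. With this version of it, the proofs of
  Section~\ref{sec:main} apply verbatim to the coslices.

  (c) By (a), an interpretation of the constants in $E$ is a logical map
  $\Ho\A\to E$, and this takes a closed term to a point. Conversely,
  take $E=\Ho\A$, in which every point of $\gamma A$ is represented by a
  closed term.
\end{proof}

\paragraph{Crisp and spatial modalities.}
Let $\M_{\mathrm{sp}}$ have one mode and three 1-cells
$\flat<1<\sharp$, where the order gives the 2-cells and $\mu\nu=\mu$
whenever $\mu\neq1$. Let $\M_{\mathrm{cr}}$ be its part $\flat<1$. These
are the mode theories for spatial and for crisp type theory. A crisp
variable $x::A$ is rendered as a variable annotated with $\flat$.

\begin{corollary}
  Homotopy type theory over $\M_{\mathrm{cr}}$ is the internal language,
  in the sense of Theorem~\ref{thm:main}, of elementary $\infty$-toposes
  with a coreflection $\flat$. Over $\M_{\mathrm{sp}}$ it is the
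  internal language of those that also have a reflection $\sharp$
  inverting the same maps as $\flat$. In both cases the endofunctors are
  required to preserve finite limits and the classes $S_i$, and logical
  functors are required to commute with them.
\end{corollary}
\begin{proof}
  We treat $\M_{\mathrm{sp}}$; the other case is the same with
  $\Delta^1$ in place of $\Delta^2$. A diagram gives such a coreflection
  and reflection on its underlying $\infty$-category $\mathcal{E}$.
  Conversely, given these, let
  $\mathcal{E}'\subseteq\Fun(\Delta^2,\mathcal{E})$ consist of the
  sequences equivalent to some $\flat x\to x\to\sharp x$. It is closed
  under the strict action $(\mu x)(\nu)=x(\nu\mu)$, and evaluation at
  $1$ is an equivalence $\mathcal{E}'\to\mathcal{E}$. If $\mathcal{E}$
  came from a diagram, then $x\mapsto(\nu\mapsto\nu x)$ is a map of
  diagrams inverse to that equivalence. So the two constructions are
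  mutually inverse, and Theorem~\ref{thm:main} applies.
\end{proof}

A local geometric morphism $f$ of Grothendieck $\infty$-toposes gives an
instance, with $\flat=f^*f_*$ and $\sharp=f^!f_*$.

\paragraph{Homotopy canonicity.}
Since the syntax presents an initial diagram, we can prove syntactic
results by gluing $\infty$-categories, with no strictness to check. For
plain HoTT the next statement is Voevodsky's homotopy canonicity
conjecture, proved by Kapulkin and Sattler and by Bocquet
(see~\cite{Boc}), following Shulman's use of gluing~\cite{Shu15}.
Canonicity for MTT without univalence is proved in~\cite{GKNB}.

Consider the theory with a type $\mathsf{N}:U_0$ at mode $p$, a zero, a
successor, and axioms saying that the type of algebra maps from
$\mathsf{N}$ to any algebra of any level is contractible.

\begin{theorem}[\textbf{Homotopy canonicity}]
  For every $\M$ and every closed term $t:\mathsf{N}$ of this theory,
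  there is a numeral $n$ such that $\Id(t,n)$ has a closed term.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:free}, the diagram $E$ of the theory is initial
  among diagrams of toposes with a natural numbers object of level $0$
  at mode $p$. This holds for diagrams of any size, as the theorem can
  be applied with a larger notion of smallness. The categories
  $Z_q=\coprod_r\M(q,r)$ form a module, and $(\Phi x)(\mu)=\pt(\mu x)$
  defines a left exact map of diagrams $\Phi:E\to\Fun(NZ,\Sp)$.

  Choose inaccessibles $\kappa_0<\kappa_1<\cdots$ above the sizes of $E$
  and $\M$. Let $\widetilde E$ be the comma diagram of maps
  $P\to\Phi x$ in which $P$ is $\kappa_i$-small for some $i$. Finite
  limits and the action are componentwise. The dependent product of
  $(B,b)$ along $(g,f):(P,x)\to(Q,y)$ is given by the usual formula for
  Artin gluing:
  \[
    \bigl((Q\times_{\Phi y}\Phi\Pi_fb)
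    \times_{\Pi_g(P\times_{\Phi x}\Phi b)}\Pi_gB,\;\;\Pi_fb\bigr).
  \]
  Put $(g,f)$ in $S_i$ if $f\in S_i$ and $g$ has $\kappa_i$-small
  fibres. Such a map into $(Q,y)$ amounts to a map $y\to U_i$ together
  with a $\kappa_i$-small family over $Q\times_{\Phi U_i}\Phi\tU_i$. So
  these maps have the univalent classifier
  $(\Pi_{\Phi\pi_i}(\Phi\tU_i\times V),U_i)$, where $V$ classifies
  $\kappa_i$-small maps of presheaves. The closure conditions follow
  from these formulas, as every $\Phi x$ is $\kappa_0$-small. Thus
  $\widetilde E$ is a diagram of toposes, and its projection to $E$ is
  logical.

  The constant presheaf $\mathbb{N}$ is an initial algebra, as is
  $\gamma\mathsf{N}$. So the map $\mathbb{N}\to\Phi\gamma\mathsf{N}$
  picking out the numerals is a natural numbers object of
  $\widetilde E_p$. By initiality the projection has a section
  preserving natural numbers objects. Applying it to
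  $\gamma t:1\to\gamma\mathsf{N}$ shows that $\Phi\gamma t$ factors
  through $\mathbb{N}$. Evaluating at $1_p\in Z_p$, we find that
  $\gamma t$ lies in the component of a numeral. By
  Lemma~\ref{lem:frame} the two terms are identified.
\end{proof}

\section{Conclusion}

Modalities were added to internal languages because some of the
constructions one needs are global. We have shown that, in the presence
of univalence and crisp identity induction, the rules of MTT describe
exactly the coherent diagrams of elementary $\infty$-toposes and left
exact functors. In particular, the locks and the strict equations of the
syntax prove nothing that fails in such a diagram, and the higher
coherences of a diagram require no further rules.

Three matters are outside the scope of this result. Inductive types
enter through axioms, so their computation rules hold up to
identification rather than judgementally. We have used the MTT
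presentation of crisp and spatial type theory, and have not proved it
equivalent to the dual-context presentations of~\cite{LOPS,Shu18}.
Finally, the proof is classical and uses inaccessible cardinals; it
would be interesting to know whether the cubical universes
of~\cite{LOPS} can take the place of the simplicial ones used here.

\end{document}
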